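\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\llp}{(\!(}
\newcommand{\rrp}{)\!)}
\DeclareMathOperator{\Perf}{Perf}
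\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Gr}{Gr}

\title{A Feigin--Tsygan theorem without purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension at least two. To each linear functional on the bicanonical sections of $X$ we attach a family of smooth and proper $2$-periodic dg-categories which deforms $\Perf(X)$ and is defined over the whole affine line. We prove a Feigin--Tsygan theorem for these categories and compute their Hodge filtration exactly.

Whenever $X$ has a nonzero holomorphic top form, some of the resulting noncommutative Hodge structures are not pure. Hence the purity conjecture of Katzarkov--Kontsevich--Pantev fails for every rational structure compatible with the Betti cohomology of affine varieties. Taking $X$ to be a K3 surface shows that it also fails for every rational structure that is flat in families.
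\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
By the theorem of Feigin and Tsygan \cite{FT}, the periodic cyclic homology of $\Perf(X)$ recovers the cohomology of a complex variety $X$. There are theorems of the same shape for coherent sheaves \cite{Pr}, for matrix factorizations \cite{Ef}, and for coherent sheaves with prescribed singular support \cite{Sch}. Each of them gives periodic cyclic homology a rational structure of topological origin. The category supplies a second structure of its own, the Hodge filtration defined by negative cyclic homology.

A central expectation of the subject, recalled in the opening of \cite{Sch}, is that these two structures interact as they do for a projective variety. Katzarkov, Kontsevich and Pantev conjectured that they form a \emph{pure} noncommutative Hodge structure for every smooth and proper $2$-periodic dg-category \cite{KKP}.

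We show that this fails for deformations of every smooth projective variety of dimension at least two with positive geometric genus. The other parts of the conjectural picture hold in our examples: the Hodge-to-de~Rham spectral sequence degenerates, the connection is regular, and there is a Feigin--Tsygan theorem. That theorem is induced by a functor, so it leaves no freedom in the choice of rational structure.

\subsection{Background}

\subsubsection{Noncommutative Hodge structures}
Let $\cH$ be a free $\C[[u]]$-module of finite rank with a meromorphic connection that has a pole of order at most two and a regular singularity. It extends canonically to a vector bundle on the $u$-line, flat away from $0$. A real structure on the local system of flat sections gives an antilinear involution $\kappa$ of each fiber over $\C^\times$.

\begin{defn}[\cite{He}, \cite{KKP}]\label{def:pure}
The \emph{twistor bundle} $\cT$ on $\mathbb P^1$ is obtained by gluing $\cH$ on $|u|\le1$ to the pullback of $\overline{\cH}$ by $u\mapsto1/\bar u$ on $|u|\ge1$, using $\kappa$ along the unit circle. The pair $(\cH,\kappa)$ is \emph{pure} if $\cT$ is holomorphically trivial.
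\end{defn}

Thus a global section of $\cT$ is a section $s$ of $\cH$ over the closed unit disc such that $\kappa s$, defined on the circle, also extends to a section over the disc. Purity is called the opposedness axiom in \cite{KKP}. For the Rees module of a filtration it amounts to the Hodge decomposition.

The negative cyclic homology $\HC^-(\sC)$ of a $2$-periodic dg-category carries a canonical connection $\nabla_u$, recalled in Appendix~\ref{app}.

\begin{conj}[{\cite[Conjecture 2.24]{KKP}}]\label{conj}
If $\sC$ is smooth and proper, then $\HC^-(\sC)$ underlies a natural, functorial, pure rational noncommutative Hodge structure with regular singularities.
\end{conj}

The rational structure is not constructed in \cite{KKP}, but two topological sources for it are proposed there. One is a homomorphism to a topological algebra inducing an isomorphism on periodic cyclic homology. The other is topological K-theory, later developed by Blanc \cite{Bl}. We do not choose between them. We only ask that the rational structure have \emph{one} of the following properties.
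\begin{enumerate}
\item[(B)] Every functor from $\sC$ to the $2$-periodic derived category of a smooth affine variety $U$ sends rational classes to rational classes in the Betti cohomology of $U$.
\item[(F)] In an algebraic family of smooth and proper categories, the rational structure is flat for the Gauss--Manin connection.
\end{enumerate}

\subsubsection{Earlier work}
For smooth projective varieties Conjecture~\ref{conj} is classical Hodge theory. For $\Z$-graded categories, degeneration is a theorem of Kaledin \cite{Ka}. See \cite{Ch} for recent work on the connection in the $2$-periodic case.

The closest earlier work is in singularity theory. Hertling found that the twistor bundle of a Brieskorn lattice can jump along a real hypersurface in a family of semiquasihomogeneous singularities \cite[\S8]{He}; see also \cite{HS1,HS2}. By \cite{Dy,Shk,Ef}, Brieskorn lattices are the negative cyclic homology of smooth and proper categories of matrix factorizations. His computation therefore already conflicts with Conjecture~\ref{conj} if the Milnor lattice is taken as the rational structure, although we have not seen this consequence stated. The rank two model behind Lemma~\ref{lem:twistor} is his, and we claim no novelty for that mechanism.

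What we add is the construction of such categories from an arbitrary projective variety, an exact formula for their periods, and a Feigin--Tsygan theorem which determines their rational structure by functoriality.

\subsection{Main results}
Let $X$ be a smooth connected complex projective variety of dimension $n\ge2$, and let
\[\xi\in H^n(X,\Lambda^nT_X)=H^0(X,\omega_X^{\otimes2})^\vee.\]
Put $H=\bigoplus_{p,q}H^q(X,\Omega^p_X)$. The Hodge decomposition identifies $\HC^-(X)$ with $H[[u]]$ and $\HP(X)$ with $H\llp u\rrp$. Let $N\in\End(H)$ be contraction with $\xi$. It maps $H^0(X,\Omega_X^n)$ to $H^n(X,\cO_X)$ and vanishes on the other summands. Finally, let $\pi:X'\to X$ be a torsor under a vector bundle with $X'$ affine; one exists by \cite{Jo}. We write $\Perf(-)[\beta^{\pm1}]$ for the $2$-periodic derived category.

\begin{mainthm}\label{main1}
There is an algebraic family $(\sC_\tau)_{\tau\in\C}$ of smooth and proper $2$-periodic dg-categories with $\sC_0\simeq\Perf(X)[\beta^{\pm1}]$, together with functors $\rho_\tau:\sC_\tau\to\Perf(X')[\beta^{\pm1}]$, with the following properties.
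\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $\rho_\tau$ induces an isomorphism
\[\HP(\sC_\tau)\xrightarrow{\ \simeq\ }\HP(X')\simeq H\llp u\rrp,\]
which is Gauss--Manin parallel transport to $\tau=0$ and respects $\nabla_u$.
\item The Hodge-to-de~Rham spectral sequence of $\sC_\tau$ degenerates, and under this isomorphism
\[\HC^-(\sC_\tau)=\Bigl(1+\frac{\tau N}{u}\Bigr)H[[u]].\]
\end{enumerate}
\end{mainthm}

We call the rational structure pulled back from $X'$ by $\rho_\tau$ the \emph{Betti structure}. The space $H^0(X,\omega_X)$ has the Hermitian metric $\langle\omega,\omega'\rangle=i^{n^2}\int_X\omega\wedge\overline{\omega'}$ and the bilinear form
\[q_\xi(\omega,\omega')=i^{n^2}\int_X\omega'\wedge N\omega.\]
This form depends only on the product $\omega\omega'$, so it is symmetric. Let $s_1,\dots,s_{p_g}\ge0$ be its singular values. If $p_g>0$, then $q_\xi\ne0$ for a suitable $\xi$, since the square of a nonzero top form is nonzero.

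\begin{mainthm}\label{main2}
Let $\sC_\tau$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With the Betti structure, $\HC^-(\sC_\tau)$ is pure if and only if $|\tau|s_j\ne1$ for all $j$.
\item Suppose that $p_g=1$ and $q_\xi\neq0$. Then every real structure on the family which is flat for the Gauss--Manin connection fails to be pure at some $\tau$.
\item Suppose that $X$ is a K3 surface whose rational transcendental Hodge structure has only scalar endomorphisms, as is the case for a very general polarized K3 surface. For $|\tau|s_1>1$, the Betti structure is pure but admits no polarization.
\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:false}
Conjecture~\ref{conj} is false for every choice of rational structures satisfying \textup{(B)}, and for every choice satisfying \textup{(F)}.
\end{cor}

\subsection{Methods}
The class $\xi$ lies in the top Hochschild cohomology group $\HH^{2n}(X)$. It is a tangent vector to the extended moduli space of Barannikov and Kontsevich \cite{BK}, whose formal period map was studied in \cite{Ba}. The corresponding parameter $t$ has cohomological degree $2-2n<0$, and we use this sign three times.
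\begin{enumerate}
\item It makes the structure constants polynomial in $t$, so that $t$ can be set equal to any complex number once the grading is reduced modulo $2$.
\item It places all obstructions in high cohomological degree. This lets us lift both the pullback to $X'$ and the truncated resolution of the diagonal that is used to prove the smoothness of $\Perf(X)$ (compare \cite{BV}).
\item It allows only one polar term in the Gauss--Manin parallel transport. The first-order variation of the Hodge filtration is therefore exact.
\end{enumerate}

\subsection{Some philosophical points}
For a curve, $\xi$ is an ordinary Kodaira--Spencer class, dual to quadratic differentials, and $q_\xi$ is the derivative of the period matrix. No deformation of the curve leaves the Siegel disc. In higher dimension the same formula gives the period matrix itself. The deformation exists for all time, so it crosses the boundary of the disc while the category stays smooth and proper.

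The result has definite limits. Our counterexamples admit no $\Z$-grading (Remark~\ref{rem:nograding}), so they say nothing about $\Z$-graded categories or about the lattice conjecture of \cite{Bl}. We do not exclude a functorial pure structure violating both (B) and (F). Nor do we refute the weaker statement, modeled on the nilpotent orbits of \cite{HS1}, that purity holds after rescaling $\beta$ far enough: such a rescaling moves $\tau$ toward $0$.

\subsection{Structure of the paper}
Section~\ref{sec:conv} fixes conventions. In Section~\ref{sec:def} we construct the categories $\sC_\tau$ and prove that they are smooth. Section~\ref{sec:hoch} computes their Hochschild invariants, and Section~\ref{sec:FT} proves Main Theorem~\ref{main1}. Section~\ref{sec:main} proves Main Theorem~\ref{main2}. Appendix~\ref{app} states the standard facts about connections that we use.

\section{Conventions and notation}\label{sec:conv}

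\subsection{Categories}
Gradings are cohomological, and $u$ has degree $2$. All $A_\infty$-categories and functors are strictly unital and uncurved, and Hochschild chains and cochains are normalized. A $\Z/2$-graded $A_\infty$-category determines a $2$-periodic dg-category of perfect modules with the same Hochschild invariants. These invariants are always taken in the $\Z/2$-graded sense, that is, relative to $\C[\beta^{\pm1}]$.

A \emph{free} bimodule is a finite direct sum of tensor products of a representable left module and a representable right module. An $A_\infty$-category with finitely many objects is \emph{smooth} if its diagonal bimodule is a homotopy retract of a finite iterated extension of shifts of free bimodules. Over $\C$, it is \emph{proper} if its morphism complexes have finite-dimensional cohomology.

If $(C,b,B)$ is the Hochschild mixed complex, then $\HC^-$ is the cohomology of $(C[[u]],b+uB)$, and $\HP=\HC^-[u^{-1}]$. In the presence of a $\Z$-grading, a series in $u$ is \emph{homogeneous} if all its terms have the same total degree.

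\subsection{Hochschild invariants of $X$}\label{ssec:HKR}
We use the following standard facts. For a quasicoherent sheaf $F$ on $X$, the Hochschild--Kostant--Rosenberg theorem gives
\begin{equation}\label{eq:HKR}
\Ext^j_{X\times X}(\cO_\Delta,\Delta_*F)\simeq\bigoplus_{p+q=j}H^q(X,\Lambda^pT_X\otimes F).
\end{equation}
In particular, $\HH^j(X)=0$ for $j>2n$ and $\HH^{2n}(X)=H^n(X,\Lambda^nT_X)$. Similarly,
\[H_i:=\HH_i(X)=\bigoplus_{p-q=i}H^q(X,\Omega_X^p)\]
sits in degree $-i$ and vanishes for $|i|>n$. The cap product $\HH^{2n}\otimes H_n\to H_{-n}$ is contraction \cite{CRV}. The Todd corrections vanish in these degrees, and we absorb any nonzero normalizing constant into the identification of $\HH^{2n}(X)$.

The module $\HC^-(X)$ is the hypercohomology of $(\Omega_X^\bullet[[u]],ud)$, with $\Omega^p_X$ in degree $-p$ \cite{We,Ke}. A \emph{homogeneous splitting} is a degree-preserving isomorphism $\HC^-(X)\simeq H[[u]]$ which is the identity modulo $u$. The Hodge decomposition provides one.

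\section{Graded deformations of $\Perf(X)$}\label{sec:def}

\subsection{A finite model}
Fix a very ample line bundle $L$ on $X$. Starting from $K_0=\cO_\Delta$, Serre's theorems give exact sequences of coherent sheaves on $X\times X$,
\begin{equation}\label{eq:res}
0\to K_{i+1}\to P_i\to K_i\to0\qquad(0\le i\le2n),
\end{equation}
where $P_i$ is a finite sum of copies of $L^{-c_i}\boxtimes L^{-c_i}$ with $c_i\geq0$, and $\Ext^j(P_i,K_i)=0$ for all $j>0$.

Choose $c\ge\max(n,c_0,\dots,c_{2n})$. Let $\A$ be a minimal $A_\infty$-model of the full dg-subcategory of $\Perf(X)$ on the objects $L^a$ with $|a|\le c$. Thus
\[\A(a,b)=H^*(X,L^{b-a})\]
is finite-dimensional and concentrated in degrees $0,\dots,n$.

These objects generate $\Perf(X)$ by \cite{Or}. By derived Morita theory \cite{BV,To}, the functor
\[K\longmapsto\bigl((a,b)\mapsto\RHom(L^a\boxtimes L^{-b},K)\bigr)\]
is an equivalence from the quasicoherent derived category of $X\times X$ to the derived category of $\A$-bimodules. It takes $\cO_\Delta$ to the diagonal and each $P_i$ to a free bimodule. We identify the two categories in this way.

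\subsection{Smoothness}
Let $S$ be a polynomial ring on finitely many generators of even negative degree, and let $\mathfrak m=S^{<0}$. A \emph{graded deformation} $\A_S$ is a $\Z$-graded $S$-linear $A_\infty$-structure on the modules $\A(a,b)\otimes S$ which reduces to that of $\A$ modulo $\mathfrak m$.

Call a graded $\A_S$-bimodule $M$ \emph{finite} if each $M(a,b)$ is a finitely generated free graded $S$-module, and write $\overline M=M/\mathfrak mM$. The diagonal and the free bimodules are finite. So are shifts and cones of finite bimodules. We write $\hom(M,M')$ for the complex of $A_\infty$-bimodule premorphisms.

\begin{lem}\label{lem:lift}
Let $M$ and $M'$ be finite, and suppose that $\Ext^j(\overline M,\overline M{}')=0$ for all $j\ge j_0$. Then $H^{j_0}\hom(M,M')=0$, and the reduction map
\[H^{j_0-1}\hom(M,M')\to\Ext^{j_0-1}(\overline M,\overline M{}')\]
is surjective.
\end{lem}

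\begin{proof}
Let $F^l\subset\hom(M,M')$ be the subcomplex of premorphisms with values in $S^{\le-l}M'$. Then
\[F^l/F^{l+1}=\hom(\overline M,\overline M{}')\otimes S^{-l}.\]
In each degree, $\hom(M,M')$ is a product of finite-dimensional spaces, indexed by the lengths and objects of the input strings. The filtration is finite on each factor, so it is complete and separated.

For every $l\ge0$ we have
\[H^{j_0}(F^l/F^{l+1})=\Ext^{j_0+l}(\overline M,\overline M{}')\otimes S^{-l}=0.\]
Hence a cocycle of degree $j_0$ in $F^l$ can be moved into $F^{l+1}$ by the coboundary of an element of $F^l$. Iterating and summing the corrections shows that $H^{j_0}(F^l)=0$. The cases $l=0$ and $l=1$ give the two assertions.
\end{proof}

\begin{thm}\label{thm:smooth}
Every graded deformation $\A_S$ is smooth over $S$. Consequently, for every $\C$-algebra homomorphism $S\to\C$, the $\Z/2$-graded $A_\infty$-category $\A_S\otimes_S\C$ is smooth and proper.
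\end{thm}

\begin{proof}
We construct finite bimodules $M_i$ with $\overline M_i\simeq K_i$, starting with the diagonal bimodule $M_0$. Suppose that $M_i$ is given, with $i\le2n$. Let $\widetilde P_i$ be the free $\A_S$-bimodule lifting $P_i$. By Lemma~\ref{lem:lift} with $j_0=1$, the map $P_i\to K_i$ lifts to a closed morphism $\widetilde P_i\to M_i$. Its fiber $M_{i+1}$ is finite, and $\overline M_{i+1}\simeq K_{i+1}$ by \eqref{eq:res}.

The connecting maps compose to a morphism
\[\epsilon:M_0\to M_{2n+1}[2n+1],\]
whose fiber is an iterated extension of the $\widetilde P_i[i]$. Since $X\times X$ is smooth and projective of dimension $2n$, we have $\Ext^j(K_0,K_{2n+1})=0$ for $j>2n$. Lemma~\ref{lem:lift} with $j_0=2n+1$ shows that $\epsilon$ is nullhomotopic. So $M_0$ is a homotopy retract of the fiber of $\epsilon$, and $\A_S$ is smooth.

Each component of each morphism and homotopy above is an $S$-linear map between finitely generated free modules. All of them therefore survive reduction of the grading modulo $2$ and base change along $S\to\C$. This proves that $\A_S\otimes_S\C$ is smooth. It is proper because its morphism spaces are finite-dimensional.
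\end{proof}

\subsection{The deformation attached to $\xi$}
From now on,
\[S=\C[t],\qquad\deg t=2-2n.\]

\begin{con}\label{con}
Let $C^\bullet(\A)$ be the Hochschild cochain complex. Its cohomology is $\HH^\bullet(X)$. Choose a cocycle $\mu_1\in C^{2n}(\A)$ representing $\xi$. For $l\ge2$, we choose $\mu_l\in C^{2+l(2n-2)}(\A)$ inductively so that
\[d\mu_l=-\tfrac12\sum_{a+b=l}[\mu_a,\mu_b].\]
This is possible because the right side is a cocycle of degree $3+l(2n-2)\ge4n-1>2n$. If $m$ is the $A_\infty$-structure of $\A$, then
\[m(t)=m+\sum_{l\ge1}t^l\mu_l\]
satisfies the $A_\infty$-relations.

The component of $\mu_l$ with $k$ inputs has degree $2-k+l(2n-2)$, while $\A$ lives in degrees $0,\dots,n$. For fixed $k$ this component therefore vanishes when $l$ is large, so each operation $m_k(t)$ is polynomial in $t$. For $k\le1$ it vanishes for all $l\geq1$, since $2n-1>n$. Thus $m(t)$ defines a graded deformation $\A_S$ with $m_0(t)=m_1(t)=0$.

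For $\tau\in\C$, let $\sC_\tau$ be the dg-category of perfect modules over the $\Z/2$-graded category $\A_S/(t-\tau)$.
\end{con}

By Theorem~\ref{thm:smooth}, every $\sC_\tau$ is smooth and proper. By construction, $\sC_0\simeq\Perf(X)[\beta^{\pm1}]$.

\section{Hochschild invariants}\label{sec:hoch}

In this section the invariants of $\A_S$ are taken relative to $S$, and $\nabla_t$ is the Gauss--Manin connection.

\subsection{Degeneration}

\begin{prop}\label{prop:free}
Fix a homogeneous splitting of $\HC^-(X)$. It extends to a homogeneous isomorphism
\[\HC^-(\A_S)\simeq H\otimes S[[u]],\]
which specializes to an isomorphism $\HC^-(\sC_\tau)\simeq H[[u]]$ for every $\tau$. The Hodge-to-de~Rham spectral sequence of each $\sC_\tau$ degenerates. Moreover,
\[u\nabla_t=u\partial_t+\Gamma,\]
where $\Gamma\in\End(H)\otimes S[[u]]$ is homogeneous of degree $2n$ and $\Gamma\equiv N$ modulo $(t,u)$.
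\end{prop}

\begin{proof}
Let $(C,b)$ be the Hochschild complex of $\A_S$. Since $m_1(t)=0$, the differential $b$ strictly lowers the length of a chain. So $C$ is a semifree dg $S$-module. Hochschild homology with coefficients in a free bimodule is a finite sum of modules $\A_S(a,a')$. Theorem~\ref{thm:smooth} therefore shows that the cohomology of $C$ is finitely generated over $S$.

This cohomology has a minimal graded free resolution of length at most one. Its total complex maps to $C$ by a quasi-isomorphism, which is a homotopy equivalence because both sides are semifree. By minimality it is a deformation retract of $C$. Reducing modulo $t$ shows that it has the form $(H\otimes S,\delta)$ with $\delta\equiv0\bmod t$.

Apply the homological perturbation lemma to the perturbation $uB$. We obtain a homogeneous $S[[u]]$-linear deformation retraction
\[i:(H\otimes S[[u]],D)\rightleftarrows(C[[u]],b+uB):p,\qquad pi=1,\]
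with $D\equiv\delta\bmod u$. Modulo $t$, the left side computes $\HC^-(X)$. By Hodge theory $\HP(X)$ has dimension $\dim H$ over $\C\llp u\rrp$, so $D\equiv0\bmod t$.

By \ref{A1}, the operator $p\circ u\nabla_t\circ i$ commutes with $D$. It has the form $u\partial_t+\Gamma$, where $\Gamma$ is $S[[u]]$-linear and homogeneous of degree $2n$. Hence
\[u\,\partial_tD+[\Gamma,D]=0.\]
If $t^l$ divides $D$ for some $l\ge1$, this identity shows that $t^l$ divides $\partial_tD$, so that $t^{l+1}$ divides $D$. Therefore $D=0$. The retraction specializes at $t=\tau$, which gives the assertions about $\HC^-$ and about degeneration.

Modulo $(t,u)$, the operator $\Gamma$ is cap product with $[\mu_1]=\xi$ by \ref{A1}, and so equals $N$. Finally, two homogeneous splittings differ by a homogeneous automorphism of $H[[u]]$ which is the identity modulo $u$. Conjugating by it preserves the stated properties of $\Gamma$.
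\end{proof}

\subsection{The Hodge filtration}

\begin{prop}\label{prop:transport}
Fix a homogeneous splitting of $\HC^-(X)$. There is a unique horizontal isomorphism
\[\Phi:(H\otimes S\llp u\rrp,\partial_t)\xrightarrow{\ \simeq\ }(\HP(\A_S),\nabla_t)\]
which is the identity at $t=0$. It is homogeneous, and
\[\Phi^{-1}\HC^-(\A_S)=\Bigl(1+\frac{tN}u\Bigr)\bigl(H\otimes S[[u]]\bigr).\]
\end{prop}

\begin{proof}
Let $E$ be the ring of formal series
\[g=\sum_{a\ge0,\ b\in\Z}t^au^bg_{ab},\qquad g_{ab}\in\End(H),\]
which are homogeneous of degree zero. Here $g_{ab}$ has degree $a(2n-2)-2b$. Since $H$ lives in degrees $-n,\dots,n$, we have
\begin{equation}\label{eq:window}
g_{ab}=0\quad\text{unless}\quad|a(n-1)-b|\le n.
\end{equation}
As $n\ge2$, it follows that $E\subset\End(H)\otimes S\llp u\rrp$. The ring $E$ is complete for the filtration by order in $t$, so an element equal to $1$ at $t=0$ is invertible in $E$.

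By \eqref{eq:window}, the only term with $a\ge1$ and $b<0$ that can occur is $(a,b)=(1,-1)$. Indeed, $a=1$ forces $b\ge-1$, and $a\ge2$ forces $b\ge n-2\ge0$.

We use the frame of Proposition~\ref{prop:free}. Since $tu^{-1}\Gamma\in E$, the equation
\[\partial_t\Phi=-u^{-1}\Gamma\Phi,\qquad\Phi|_{t=0}=1\]
has a unique formal solution, and it lies in $E$. It satisfies $\Phi_{1,-1}=-N$. Put $g=\Phi\cdot(1+tN/u)\in E$. Both $g$ and $g^{-1}$ equal $1$ at $t=0$, and both have vanishing $(1,-1)$-coefficient. So neither has a pole in $u$, and $g$ is an automorphism of $H\otimes S[[u]]$. The result follows from the identity $\Phi^{-1}=(1+tN/u)g^{-1}$.
\end{proof}

\begin{cor}\label{cor:lattice}
Parallel transport identifies $\HP(\sC_\tau)$ with $H\llp u\rrp$, and $\HC^-(\sC_\tau)$ with
\[\cH_\tau=\Bigl(1+\frac{\tau N}u\Bigr)H[[u]].\]
Under this identification, $\nabla_u=\partial_u-\frac{i}{2u}$ on $H_i\llp u\rrp$. In particular, $\nabla_u$ has a regular singularity and does not depend on $\tau$.
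\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{prop:transport} specialized at $t=\tau$. Since $\Phi$ is homogeneous and horizontal, it takes the operator $\Gr-(2-2n)t\nabla_t$ to $2u\partial_u-i$ on $H_i\otimes S\llp u\rrp$. By \ref{A3}, this operator is $2u\nabla_u$.
\end{proof}

\begin{rem}\label{rem:nograding}
For $e\in H_n$ we have
\[u^2\nabla_u\Bigl(e+\frac{\tau Ne}u\Bigr)=-\frac n2\,u\Bigl(e+\frac{\tau Ne}u\Bigr)+(n-1)\tau Ne.\]
So when $\tau N\ne0$, the connection has a pole of order exactly two on $\cH_\tau$. For a $\Z$-graded category the pole is simple. Hence $\sC_\tau$ is then not the $2$-periodization of a $\Z$-graded category.
\end{rem}

\section{Comparison with an affine variety}\label{sec:FT}

Let $\D$ be the full subcategory of $\Perf(X')$ on the line bundles $\pi^*L^a$ with $|a|\le c$. As $X'$ is affine, $\D$ is an ordinary linear category, concentrated in degree zero. It is Morita equivalent to $\cO(X')$. Pullback gives an $A_\infty$-functor $\rho_0:\A\to\D$.

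\begin{prop}\label{prop:rho}
The functor $\rho_0$ lifts to a graded $S$-linear $A_\infty$-functor $\rho:\A_S\to\D\otimes S$.
\end{prop}

\begin{proof}
The $\A$-bimodule $\rho_0^*\D$ has values $R\Gamma(X,L^{b-a}\otimes\pi_*\cO_{X'})$ and corresponds to the kernel $\Delta_*\pi_*\cO_{X'}$. By \eqref{eq:HKR} and the affineness of $X'$,
\[\HH^j(\A,\rho_0^*\D)=H^0(X',\pi^*\Lambda^jT_X),\]
which vanishes for $j>n$.

Suppose that $\rho$ satisfies the functor equations modulo $t^l$, where $l\ge1$. The coefficient of $t^l$ in the error is a Hochschild cocycle with values in $\rho_0^*\D$, of degree
\[2+l(2n-2)\ge2n>n.\]
It is therefore a coboundary. We remove it by adding $t^l\eta_l$ to $\rho$, for a suitable normalized cochain $\eta_l$ of degree $1+l(2n-2)$.

The component of $\eta_l$ with $k$ inputs has degree $1-k+l(2n-2)$. Its inputs have nonnegative degree and its output has degree zero. So it vanishes for $k=0$, and for fixed $k$ it vanishes when $l$ is large. Hence $\rho_0+\sum_lt^l\eta_l$ is an $A_\infty$-functor with polynomial components.
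\end{proof}

Specializing at $t=\tau$ and passing to perfect modules gives $\rho_\tau:\sC_\tau\to\Perf(X')[\beta^{\pm1}]$.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Since $X'$ is smooth and affine, $\HP(\D\otimes S)=H^*(X',\C)\otimes S\llp u\rrp$, with Gauss--Manin connection $\partial_t$. By \ref{A2}, the composite
\[\rho_*\circ\Phi:H\otimes S\llp u\rrp\to H^*(X',\C)\otimes S\llp u\rrp\]
commutes with $\partial_t$. Its matrix is therefore independent of $t$. At $t=0$ it is $\pi^*:\HP(X)\to\HP(X')$, which is an isomorphism because $\pi$ is a homotopy equivalence. Thus
\[(\rho_\tau)_*=\pi^*\circ\Phi^{-1}|_{t=\tau}.\]
The remaining assertions are Theorem~\ref{thm:smooth}, Proposition~\ref{prop:free} and Corollary~\ref{cor:lattice}.
\end{proof}

\section{The main theorem and applications}\label{sec:main}

\subsection{Real structures}
By Corollary~\ref{cor:lattice}, the space $V$ of multivalued $\nabla_u$-flat sections is independent of $\tau$. It is spanned by the sections $u^{i/2}e$ with $e\in H_i$. A real structure on the family that is flat for the Gauss--Manin connection is thus an antilinear involution $\kappa$ of $V$ commuting with the monodromy.

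With the splitting given by the Hodge decomposition, $V$ is identified with $H^*(X,\C)$ by sending $u^{(p-q)/2}\omega$ to the class of $\omega\in H^{p,q}$. By Main Theorem~\ref{main1}(i), the Betti structure of every $\sC_\tau$ is $H^*(X,\Q)$. On the unit circle its involution is
\[\kappa(\omega)=\kappa\bigl(u^{(q-p)/2}\cdot u^{(p-q)/2}\omega\bigr)=u^{(p-q)/2}\cdot u^{(q-p)/2}\bar\omega=\bar\omega.\]

Call a homogeneous splitting \emph{adapted} to $\kappa$ if, in the frame that it defines, $\kappa$ acts along the unit circle by a constant antilinear involution of $H$ exchanging $H_i$ and $H_{-i}$. We have just seen that the Hodge splitting is adapted to the Betti structure.

\begin{lem}\label{lem:adapted}
If $(\cH_0,\kappa)$ is pure, then some homogeneous splitting is adapted to $\kappa$.
\end{lem}

\begin{proof}
This is the usual Rees bundle description of a Hodge structure. Rotations of $u$ lift by parallel transport to an action of the double cover of the circle. This action preserves both $\cH_0$ and $\kappa$, so it acts on the twistor bundle $\cT_0$. The space of global sections is therefore spanned by homogeneous sections. These have the form $u^{-i/2}v$ with $v\in V$, in degree $-i$.

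Since $\cT_0$ is trivial, its global sections give a frame of $\cH_0$, and hence a homogeneous splitting. The involution $\kappa$ preserves the space of global sections, and it sends $u^{-i/2}v$ to $u^{i/2}\kappa(v)$.
\end{proof}

\subsection{The twistor bundle}
Fix $\kappa$ and a splitting adapted to it. Corollary~\ref{cor:lattice} holds in this splitting. Consider the antilinear map
\[\varphi=\kappa\circ N:H_n\to H_n.\]

\begin{lem}\label{lem:twistor}
The twistor bundle $\cT_\tau$ of $(\cH_\tau,\kappa)$ has degree zero, and
\[H^0(\mathbb P^1,\cT_\tau(-1))\simeq\ker\bigl(1-|\tau|^2\varphi^2\bigr).\]
In particular, $(\cH_\tau,\kappa)$ is pure if and only if $1$ is not an eigenvalue of $|\tau|^2\varphi^2$.
\end{lem}

\begin{proof}
The degree is zero because $\det(1+\tau N/u)=1$. A bundle of degree zero on $\mathbb P^1$ is trivial exactly when its twist by $\cO(-1)$ has no sections. So it suffices to prove the displayed formula.

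A global section of $\cT_\tau$ vanishing at $0$ is a pair of holomorphic functions $x,y$ from the closed disc to $H$ such that, on the circle,
\[\kappa\bigl((u+\tau N)x\bigr)=\Bigl(1+\frac{\tau N}u\Bigr)y.\]
Write $x_i$ and $y_i$ for the components in $H_i$. The equation becomes
\begin{align*}
u^{-1}\kappa(x_i)&=y_{-i}\qquad(|i|<n),\\
\kappa(ux_{-n}+\tau Nx_n)&=y_n,\\
u^{-1}\kappa(x_n)&=y_{-n}+u^{-1}\tau Ny_n.
\end{align*}
The functions $x,y$ have only nonnegative Fourier modes, and $\kappa$ reverses the sign of a mode. So the first line forces $x_i=y_i=0$ for $|i|<n$.

Put $v=x_n(0)$. Both sides of the second line must be constant, which gives $y_n=\bar\tau\varphi(v)$. The third line then forces $y_{-n}=0$, $x_n=v$, and
\[\kappa(v)=|\tau|^2N\varphi(v),\qquad\text{that is,}\qquad v=|\tau|^2\varphi^2(v).\]
Returning to the second line, we find $x_{-n}=0$. Conversely, every $v$ satisfying this equation gives a solution.
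\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}\textup{(i)}]
Use the Hodge splitting. Then $H_n=H^0(X,\omega_X)$ and $\varphi(\omega)=\overline{N\omega}$, so
\[\langle\omega',\varphi(\omega)\rangle=q_\xi(\omega,\omega').\]
By the Takagi factorization of a complex symmetric matrix, there is an orthonormal basis with $q_\xi(\omega_j,\omega_k)=s_j\delta_{jk}$. In this basis $\varphi(\omega_j)=s_j\omega_j$. The eigenvalues of $\varphi^2$ are therefore the numbers $s_j^2$, and Lemma~\ref{lem:twistor} applies.
\end{proof}

\begin{rem}
The Betti lattice is often normalized by powers of $2\pi i$, or by a Todd or Gamma class. These modifications preserve each $H_i$ and multiply $\varphi$ by a constant of modulus one. They do not change $\varphi^2$, so they do not affect part (i).
\end{rem}

\begin{proof}[Proof of Main Theorem~\ref{main2}\textup{(ii)}]
Let $\kappa$ be a flat real structure. If it is not pure at $\tau=0$, we are done. Otherwise choose an adapted splitting by Lemma~\ref{lem:adapted}. The map $N:H_n\to H_{-n}$ does not depend on the splitting, and it is nonzero by assumption. So $\varphi$ is a nonzero antilinear endomorphism of a line. It has the form $z\mapsto\lambda\bar z$ with $\lambda\ne0$, and $\varphi^2=|\lambda|^2$. By Lemma~\ref{lem:twistor}, purity fails on the circle $|\tau|=1/|\lambda|$.
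\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Let $X$ be a projective K3 surface and let $\xi\ne0$. Then $p_g=1$ and $s_1>0$. Under (B), the isomorphism $(\rho_\tau)_*$ carries the rational structure of $\sC_\tau$ into the Betti structure, and hence onto it. Part (i) shows that it is not pure at $\tau=1/s_1$. Under (F), apply part (ii).
\end{proof}

\subsection{Polarizations}
Let $X$ be a K3 surface. The monodromy of $\nabla_u$ is then trivial, so sections of $\cH_\tau$ may be viewed as $V$-valued functions of $u$. Following \cite{He,KKP}, a \emph{polarization} is in particular a rational symmetric bilinear form $\psi$ on $V$ with the following two properties.
\begin{enumerate}[label=(\alph*)]
\item For all sections $s,s'$ of $\cH_\tau$, the function $\psi(s(u),s'(-u))$ is regular at $0$.
\item The Hermitian form $h(s)=\psi(s(u),(\kappa s)(-u))$ on global sections of $\cT_\tau$, which is independent of the point $u$ of the unit circle, is definite.
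\end{enumerate}

\begin{proof}[Proof of Main Theorem~\ref{main2}\textup{(iii)}]
Purity follows from part (i). Let $\sigma\in V$ be the class of a nonzero holomorphic $2$-form, and put $V_0=H^0\oplus H^{1,1}\oplus H^4\subset V$. By Corollary~\ref{cor:lattice}, the module $\cH_\tau$ is spanned by $V_0$, by $u\bar\sigma$, and by
\[s=u^{-1}\sigma+\gamma\bar\sigma,\qquad\text{where }|\gamma|=|\tau|s_1>1.\]
Elements of $V_0$ are global sections of $\cT_\tau$. So is $s$: we have $\sigma=us-\gamma u\bar\sigma\in\cH_\tau$, and hence $\kappa s=u\bar\sigma+\bar\gamma\sigma\in\cH_\tau$.

Suppose that $\psi$ is a polarization. Applying (a) to $(s,s)$ and to $(s,v)$ with $v\in V_0$ gives $\psi(\sigma,\sigma)=0$ and $\psi(\sigma,V_0)=0$. Let $T\subset H^2(X,\Q)$ be the transcendental part, and write $\psi(x,y)=f(x)\cdot y$ on $T$. Then $f$ is rational, is self-adjoint for the intersection form, and preserves $\C\sigma$. So it is an endomorphism of the Hodge structure $T$, and by hypothesis it is a scalar $a$.

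The rank of $T$ is at least three, since in rank two $T$ has complex multiplication. So there is a nonzero real class $v\in T\otimes\mathbb R$ of type $(1,1)$, and $v\cdot v<0$ by the Hodge index theorem. We compute
\[h(v)=a\,(v\cdot v),\qquad h(s)=a\,(|\gamma|^2-1)\,(\sigma\cdot\bar\sigma).\]
Since $\sigma\cdot\bar\sigma>0$, these two numbers either both vanish or have opposite signs. This contradicts (b).
\end{proof}

\appendix

\section{Connections on cyclic homology}\label{app}

Let $\mathcal B$ be an $A_\infty$-category over $S=\C[t]$ whose morphism spaces have the form $W\otimes S$ for complex vector spaces $W$. Write $m(t)$ for its operations and $C$ for its Hochschild complex relative to $S$. We use three standard facts.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \emph{The Gauss--Manin connection} \cite{Ge,She}. There is an operator
\[u\nabla_t=u\partial_t+\iota\{\partial_tm\}\]
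on $C[[u]]$ which commutes with $b+uB$. Here $\iota\{-\}$ is $S[[u]]$-linear. Modulo $u$ it induces the cap product, whose sign we normalize by this formula. If $\mathcal B$ is $\Z$-graded, then $u\nabla_t$ is homogeneous of degree $2-\deg t$.

\item\label{A2} \emph{Functoriality} \cite{She}. The map on $\HC^-$ induced by an $S$-linear $A_\infty$-functor commutes with $u\nabla_t$. The homotopy in \cite{She} is given by explicit formulas, which use only that the morphism spaces are free over the base.

\item\label{A3} \emph{The connection in the $u$-direction} \cite{KKP,Shk}; for the form used here, see \cite{CLT,Hu}. If $\mathcal B$ is $\Z$-graded with $t$ of even degree, then the canonical connection of the underlying $\Z/2$-graded category satisfies
\[2u\nabla_u=\Gr-(\deg t)\,t\nabla_t\]
on $\HP(\mathcal B)$. Here $\Gr$ multiplies a homogeneous element by its total degree, including the degrees of $t$ and $u$. The operator $\nabla_u$ is $S$-linear and commutes with specialization of $t$.
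\end{enumerate}

The reason for \ref{A3} is that $\nabla_u$ is defined through the Gauss--Manin connection of the rescaled operations $s^{2-k}m_k$. In the graded case, rescaling morphisms according to their degree identifies these with the operations $m_k(s^{\deg t}t)$.

\end{document}
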